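\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*)}

\title{A necessary and sufficient condition for combining parabolically geometrically finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graphs of parabolically geometrically finite (PGF) subgroups of a mapping class group, glued along twist groups. Suppose the gluing maps avoid a certain finite set, which depends only on the vertex groups. We prove that the fundamental group embeds as a PGF group, with its natural peripheral structure, if and only if every element not conjugate into a vertex group becomes pseudo-Anosov. It suffices to test elements of bounded syllable length. Nothing is assumed about the multicurves, and the theorem extends to many reducibly geometrically finite groups. We also give an explicit filling criterion which contains Udall's combination theorem and is sharp for two families of doubles.
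\end{abstract}

\section{Introduction}

The convex cocompact subgroups of a mapping class group $\MCG(\Sigma)$, introduced by Farb--Mosher \cite{FM}, can be recognized in the curve graph $\CC(\Sigma)$: they are the finitely generated subgroups whose orbit maps are quasi-isometric embeddings \cite{Ham,KL}. Dowdall--Durham--Leininger--Sisto \cite{DDLS} proposed a version with cusps. A subgroup is \emph{parabolically geometrically finite} (PGF) if it is hyperbolic relative to twist groups and its coned off Cayley graph quasi-isometrically embeds in $\CC(\Sigma)$. Allowing arbitrary reducible peripheral subgroups gives the \emph{reducibly geometrically finite} (RGF) groups \cite{U,ABDHMW}.

Leininger--Reid \cite{LR} showed how to amalgamate Veech groups along a cusp. Udall \cite[Theorem 3.16]{U} extended this to graphs of PGF groups on closed surfaces, and proved that the result is PGF. His theorem has two main hypotheses. Each gluing multicurve $A$ must be \emph{sparse}, meaning that no component of $\Sigma\setminus A$ is a pair of pants, and the gluing must create a large projection in \emph{every} component of $\Sigma\setminus A$. We remove both hypotheses and identify the exact obstruction that remains.

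A \emph{graph of PGF groups} is a finite bipartite graph of groups in which PGF groups are joined to twist groups along peripheral subgroups (Definition \ref{def:graph}). Let $\Gamma$ be its fundamental group. A homomorphism $\phi\colon\Gamma\to\MCG(\Sigma)$ is \emph{compatible} if it restricts to a conjugation on each vertex group. The relative positions of neighboring PGF groups are recorded by the \emph{gluing elements} of $\phi$. In the basic case $G_1*_H hG_2h^{-1}$, where $h$ normalizes $H$, these are the elements of $hH$ and their inverses. An element of $\Gamma$ is \emph{accidental} if it is not conjugate into a vertex group and its image is not pseudo-Anosov.

\begin{introthm}\label{thm1}
Let $\GG$ be a graph of PGF groups on a finite type surface $\Sigma$ of complexity at least $2$. There are a finite set $\Omega\subset\MCG(\Sigma)$ and a number $R$, depending only on the PGF vertex groups, such that the following are equivalent for every compatible $\phi$ with no gluing element in $\Omega$.
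\begin{enumerate}
\item $\phi$ is injective, and its image is PGF relative to the twist groups coming from $\GG$.
\item There is no accidental element.
\item There is no accidental element with translation length at most $R$ on the Bass--Serre tree.
\end{enumerate}
\end{introthm}

For an amalgam, the equivalence therefore holds for all $h$ outside finitely many cosets of $H$. The multicurves may be pants decompositions, and a gluing may be supported in a single subsurface. The full statement, Theorem \ref{thm:main}, allows RGF vertex groups whose peripheral subgroups are \emph{tame}. This class includes the groups with an infinite normal abelian subgroup and the hierarchically quasiconvex groups.

The second result is an explicit criterion, valid for all RGF groups, whose constant does not depend on the vertex groups. Here $M$ is the constant of the bounded geodesic image theorem. See Theorem \ref{thm:criterion} for the precise statement.

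\begin{introthm}\label{thm2}
Let $\phi$ be a compatible homomorphism for a graph of RGF groups. Suppose that each gluing has a family of disjoint subsurfaces, missing the gluing multicurve, in which the neighboring multicurves have projection distance at least $M+18$. If the families at any two consecutive gluings together fill $\Sigma$, then $\phi$ is injective and its image is RGF.
\end{introthm}

This contains Udall's theorem with the same constant (Corollary \ref{cor:udall}). In Section \ref{sec:examples} we obtain the following.
\begin{itemize}
\item If distinct translates of the gluing multicurve are at distance at least $5$ in each factor, then all but finitely many cosets $hH$ give a PGF amalgam (Corollary \ref{cor:five}).
\item For doubles along a high power of a partial pseudo-Anosov, and for a family of doubles along multitwists, a filling condition is necessary and sufficient (Corollary \ref{cor:doubles}).
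\item There is a PGF group with a cyclic peripheral subgroup, of infinite index in its normalizer, along which \emph{every} double has an accidental element (Example \ref{ex:bad}). So sparseness cannot simply be deleted from the earlier theorems, and condition (b) is not automatic.
\end{itemize}
On a closed surface, the PGF groups we produce are undistorted by \cite[Theorem 2]{U}. If their peripheral subgroups are cyclic, their surface group extensions are hierarchically hyperbolic by \cite[Theorem 1.2]{DDLRS}.

Other combination theorems in this area include those of Loa \cite{Loa} and Aougab--Bray--Dowdall--Hoganson--Maloni--Whitfield \cite{ABDHMW} for free products, which we do not treat, and Mangioni's criterion \cite{Mgn} for two subgroups to generate an amalgam. The arguments in \cite{U,Mgn} propagate large projections with the Behrstock inequality, and need consecutive large subsurfaces to overlap. In Theorem \ref{thm1} these subsurfaces can be disjoint, so errors accumulate. The main new step is Proposition \ref{prop:fill}: in the absence of accidental elements, the large subsurfaces at any $N$ consecutive gluings fill $\Sigma$, with $N$ \emph{independent of the gluing}. Its concluding pigeonhole argument is modeled on Bestvina--Bromberg--Kent--Leininger \cite[Proposition 3.1]{BBKL}. The passage from filling subsurfaces to distance in $\CC(\Sigma)$ adapts ideas from \cite[Section 4]{BBKL} and \cite[Sections 4 and 5]{U}.

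We do not know whether $\Omega$ can be taken to be empty. That would be a relative analogue of Farb and Mosher's question whether finitely generated purely pseudo-Anosov groups are convex cocompact. We also do not know whether tameness is needed in the RGF version of Theorem \ref{thm1}.

\medskip
\noindent\textbf{Outline}: Section \ref{sec:facts} collects background. Section \ref{sec:graphs} introduces tame subgroups and graphs of RGF groups, and states the full theorems. Section \ref{sec:proj} contains the projection estimates, and Section \ref{sec:comb} completes the proofs. The applications are in Section \ref{sec:examples}.

\section{Definitions and facts}\label{sec:facts}

Throughout, $\Sigma$ is a connected oriented finite type surface without boundary, of complexity at least $2$.

\subsection{Curves, markings, and projections}

Curves are essential, simple, and taken up to isotopy. Two curves are \emph{disjoint} if their intersection number is zero, and otherwise they \emph{cross}. A set of curves \emph{fills} if every curve crosses one of them. Subsurfaces are connected and essential and are not pairs of pants. Annuli and $\Sigma$ itself are allowed.

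We use the subsurface projections $\pi_Y$ and the complete clean markings of \cite{MM00}, and write $d_Y(\cdot,\cdot)$ for the diameter in $\CC(Y)$ of the union of two projections. A multicurve \emph{cuts} $Y$ if its projection is nonempty. In particular, a curve that crosses $\partial Y$ cuts $Y$. If $\partial Z$ cuts $Y$, then either $Z\subsetneq Y$, or $\partial Y$ also cuts $Z$, in which case $Y$ and $Z$ \emph{overlap}. An annulus about a component of $\partial Y$ counts as disjoint from a nonannular $Y$.

We use the following facts with the same constants as \cite{U}.

\begin{proposition}\label{prop:curves}\leavevmode
\begin{enumerate}
\item \cite[Lemma 2.3]{MM00} The projection of a multicurve has diameter at most $2$.
\item \cite{Beh}, \cite[Lemma 2.5]{Man} If $Y$ and $Z$ overlap and a multicurve $A$ cuts both, then $d_Z(A,\partial Y)\geq10$ implies $d_Y(A,\partial Z)\leq4$.
\item \cite[Theorem 3.1]{MM00} There is $M=M(\Sigma)\geq3$ such that, if curves $\alpha,\beta$ cut a proper subsurface $Y$ and $d_Y(\alpha,\beta)\geq M$, then every geodesic from $\alpha$ to $\beta$ in $\CC(\Sigma)$ has a vertex that does not cut $Y$.
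\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:mark}
There is $B=B(\Sigma)$ such that the following hold for all markings $\mu,\nu$.
\begin{enumerate}
\item $\diam\pi_Y(\mu)\leq B$ for all $Y$, and $d_Y(\mu,\nu)>B$ for only finitely many $Y$.
\item Suppose $Z$ is proper, $d_Z(\mu,\nu)>B$, and $\partial Z$ cuts $Y$. Then $\pi_Y(\partial Z)$ is within $B$ of every geodesic from $\pi_Y(\mu)$ to $\pi_Y(\nu)$, and
\[ d_Y(\partial Z,\mu)\leq d_Y(\mu,\nu)+B. \]
\item For each $r$, only finitely many $\theta\in\MCG(\Sigma)$ satisfy $d_Y(\mu,\theta\mu)\leq r$ for all $Y$, and only finitely many curves $\delta$ satisfy $d_Y(\mu,\delta)\leq r$ for all $Y$ cut by $\delta$.
\end{enumerate}
\end{proposition}

These facts are standard. Part (a) and the first half of (c) come from the bounded diameter of projections and the distance formula \cite[Theorem 6.12]{MM00}. Part (b) is the Behrstock inequality if $Y$ and $Z$ overlap, and the bounded geodesic image theorem in $\CC(Y)$ if $Z\subsetneq Y$. For the second half of (c), the estimate for the distance to a product region \cite[Proposition 3.1]{BKMM} places $\delta$ in the base of a marking boundedly close to $\mu$, and the marking graph is locally finite.

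By (a), $\sup_Yd_Y(\mu,\nu)$ is finite. The same holds with a multicurve in place of $\nu$, the supremum being over the subsurfaces it cuts. The next lemma is a version of the argument in \cite[Proposition 4.3]{U}.

\begin{lemma}\label{lem:qg}
For all $\lambda$ and $K$ there is $C_0$ with the following property. Let $Y\subsetneq U$ be subsurfaces, and let $\mu_0,\dots,\mu_n$ be markings with
\[ \lambda^{-1}|i-j|-\lambda\leq d_U(\mu_i,\mu_j)\leq\lambda|i-j|+\lambda
\quad\text{and}\quad d_Y(\mu_{i-1},\mu_i)\leq K \]
for all $i,j$. Then $d_Y(\mu_0,\mu_n)\leq C_0$.
\end{lemma}

\begin{proof}
The graph $\CC(U)$ is hyperbolic \cite{MM99}. So there is $\rho=\rho(\lambda,\Sigma)$ such that a geodesic from $\pi_U(\mu_i)$ to $\pi_U(\mu_j)$ stays within $\rho$ of the sets $\pi_U(\mu_k)$, $i\leq k\leq j$. The indices $k$ for which $\pi_U(\mu_k)$ comes within $\rho+B$ of $\pi_U(\partial Y)$ lie in an interval whose length is bounded in terms of $\lambda$ and $\Sigma$. By Proposition \ref{prop:mark}(b), the parts of the sequence before and after this interval each contribute at most $B$ to $d_Y$. Each remaining step contributes at most $K$.
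\end{proof}

\subsection{Mapping classes and relative hyperbolicity}

The group $\MCG(\Sigma)$ is virtually torsion free. Thus its finite subgroups have bounded order, and its infinite subgroups contain elements of infinite order. An infinite order element $u$ has a \emph{canonical reduction system} $\sigma(u)$, which is empty only if $u$ is pseudo-Anosov, and which is disjoint from every curve with finite $u$-orbit. Some power of $u$ fixes each curve of $\sigma(u)$ and acts on each complementary component either trivially or as a pseudo-Anosov \cite{BLM}. Pseudo-Anosov maps are exactly the elements acting loxodromically on the curve graph \cite{MM99}.

A subgroup is \emph{reducible} if it preserves a nonempty multicurve. A \emph{twist group} is an infinite group with a finite index subgroup consisting of multitwists on one multicurve. The smallest such multicurve is \emph{associated} to the group.

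Let $G$ be finitely generated and let $\HH$ be a finite set of infinite, proper, finitely generated subgroups. The graph $\widehat G$ is obtained from a Cayley graph by adding a \emph{cone point} for each coset $gH$, $H\in\HH$, joined by an edge to each element of the coset. The other vertices are \emph{ordinary}. We say $G$ is hyperbolic relative to $\HH$ if $\widehat G$ is hyperbolic and fine \cite{Bow}. In that case the stabilizers of distinct cone points have finite intersection. Moreover, a subgroup with no element acting loxodromically on $\widehat G$ is finite or fixes a cone point (see \cite{Tuk,Bow} and \cite[Theorem 1.14]{Osin}).

\section{Graphs of geometrically finite groups}\label{sec:graphs}

We fix a marking $\mu$ for the rest of the paper.

\subsection{Definitions and examples}

\begin{definition}
A subgroup $G<\MCG(\Sigma)$ is \emph{RGF} relative to $\HH$ if the members of $\HH$ are reducible, $G$ is hyperbolic relative to $\HH$, and the orbit maps $G\to\CC(\Sigma)$ are quasi-isometric embeddings for the metric of $\widehat G$. It is \emph{PGF} if, in addition, the members of $\HH$ are twist groups.
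\end{definition}

\begin{lemma}\label{lem:nocommon}
In an RGF group, two infinite order elements that fix distinct cone points preserve no common proper subsurface.
\end{lemma}

\begin{proof}
The group they generate is infinite and fixes no cone point. So it contains an element that is loxodromic on $\widehat G$, and hence pseudo-Anosov.
\end{proof}

\begin{definition}
A subgroup $H<\MCG(\Sigma)$ is \emph{tame} if there is $K_0$ such that $d_Y(\mu,h\mu)\leq K_0$ for every $h\in H$ and every subsurface $Y$ whose stabilizer in $H$ is finite.
\end{definition}

\begin{lemma}\label{lem:commute}
Let $u,u'$ be commuting infinite order elements of a subgroup $Q<\MCG(\Sigma)$, and let $Y$ have finite stabilizer in $Q$. Let $\nu,\nu'$ be markings such that $d_{Y'}(\nu,u^n\nu)\leq K_0$ and $d_{Y'}(\nu',u'^n\nu')\leq K_0$ for all $n\in\mathbb Z$ and all $Y'$ in the $Q$-orbit of $Y$. Then $d_Y(\nu,\nu')\leq3K_0+2B$.
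\end{lemma}

\begin{proof}
The subsurfaces $u'^{-m}Y$ are pairwise distinct, so Proposition \ref{prop:mark}(a) gives $m$ with $d_Y(u'^m\nu,u'^m\nu')\leq B$. In the same way there is $n$ with $d_Y(u^n\nu,u^nu'^m\nu)\leq B$. In the sequence
\[ \nu,\quad u^n\nu,\quad u^nu'^m\nu=u'^mu^n\nu,\quad u'^m\nu,\quad u'^m\nu',\quad \nu', \]
the consecutive $d_Y$-distances are at most $K_0,B,K_0,B,K_0$.
\end{proof}

\begin{proposition}\label{prop:tame}
A subgroup $H<\MCG(\Sigma)$ is tame if it has an infinite normal abelian subgroup, or if it is hierarchically quasiconvex in the sense of \cite{BHS}. In particular, twist groups and multicurve stabilizers are tame.
\end{proposition}

\begin{proof}
First let $H=\langle u\rangle$ be infinite cyclic. Tameness passes from a finite index subgroup to the whole group, so we may assume that $u$ fixes each curve of $\sigma(u)$ and is trivial or pseudo-Anosov on each complementary component. Let $Y$ have infinite orbit. If $\sigma(u)$ cuts $Y$, then
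\[ d_Y(\mu,u^n\mu)\leq d_Y(\mu,\sigma(u))+d_{u^{-n}Y}(\sigma(u),\mu), \]
which is bounded independently of $Y$ and $n$. Otherwise $Y\subsetneq U$ for a component $U$ on which $u$ is pseudo-Anosov, and Lemma \ref{lem:qg} applies to the markings $u^i\mu$.

Next let $u$ be an infinite order element of a normal abelian subgroup of $H$. Given $h\in H$, apply Lemma \ref{lem:commute} with $Q=H$, $u'=huh^{-1}$, $\nu=\mu$ and $\nu'=h\mu$. Its hypothesis holds by the cyclic case, with $K_0$ independent of $h$.

Finally let $H$ be hierarchically quasiconvex. Then there is $r$ such that a resolution of a hierarchy from $\mu$ to any $h\mu$ stays within $r$ of $H\mu$ in the marking graph \cite[Section 5]{RST}. By \cite[Lemma 6.2]{MM00}, the number of markings in the resolution that contain $\partial Y$ tends to infinity with $d_Y(\mu,h\mu)$. Hence so does the number of $k\in H$ for which $k\mu$ is within $r$ of such a marking. For these $k$, the subsurface $k^{-1}Y$ lies in a finite set depending only on $\mu$ and $r$. So if $d_Y(\mu,h\mu)$ is large enough, the stabilizer of $Y$ in $H$ is larger than any finite subgroup of $\MCG(\Sigma)$.
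\end{proof}

\subsection{Graphs of RGF groups}

\begin{definition}\label{def:graph}
A \emph{graph of RGF groups} $\GG$ is a finite connected bipartite graph of groups. The vertices $v$ of one class carry RGF groups $(G_v,\HH_v)$. The vertices $w$ of the other class, called \emph{joining vertices}, carry finitely generated groups $P_w$. The group of each edge at $v$ maps isomorphically onto a member of $\HH_v$, and distinct edges at $v$ give distinct members.

We write $\Gamma$ for the fundamental group and $T$ for the Bass--Serre tree. We call $\GG$ \emph{tame} if all members of all the $\HH_v$ are tame and, for any two edges of $T$ at a joining vertex, there are commuting infinite order elements, one in each edge stabilizer. We call $\GG$ a \emph{graph of PGF groups} if the $G_v$ are PGF and the $P_w$ are twist groups.
\end{definition}

The condition on edge stabilizers holds if $P_w$ is virtually abelian, or if the edge groups have finite index in $P_w$. By Proposition \ref{prop:tame}, every graph of PGF groups is tame.

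We build a graph $X$ from the disjoint union of the graphs $\Gamma\times_{G_v}\widehat G_v$. The components of this union, called \emph{pieces}, correspond to the non-joining vertices of $T$. Each edge of $T$ determines a cone point of a piece. We identify the cone points determined by edges that share a joining vertex. A cone point of $X$ lying in more than one piece is a \emph{junction}.

The pieces are attached at cut points in the pattern of $T$, so $X$ is hyperbolic and fine. The action of $\Gamma$ has finitely many orbits of edges and finite edge stabilizers. Hence $\Gamma$ is hyperbolic relative to representatives of the stabilizers $\Gamma_c$ of the cone points, and $X$ is equivariantly quasi-isometric to $\widehat\Gamma$ (\cite{Bow}; compare \cite{Dah}). These representatives are the $P_w$ and the members of the $\HH_v$ that are not edge groups.

\begin{definition}
A \emph{compatible homomorphism} is a homomorphism $\phi\colon\Gamma\to\MCG(\Sigma)$, together with elements $f_v\in\MCG(\Sigma)$, such that $\phi(g)=f_vgf_v^{-1}$ for $g\in G_v$, and $\phi$ is injective with reducible image on each $P_w$. We call $\phi$ \emph{geometrically finite} if it is injective and its image is RGF relative to the images of the representatives above. An element of $\Gamma$ is \emph{accidental} if it is hyperbolic on $T$ and its image is not pseudo-Anosov.
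\end{definition}

We let $\Gamma$ act on curves and subsurfaces through $\phi$. Every ordinary vertex of $X$ is uniquely of the form $x=g\cdot1_v$, where $g\in\Gamma$ and $1_v$ is the identity vertex of $\widehat G_v$. Put
\[ F(x)=\phi(g)f_v,\qquad \mu_x=F(x)\mu,\qquad d_Y(x,y)=d_Y(\mu_x,\mu_y). \]
On each piece, $x\mapsto\mu_x$ is a translate of the orbit map of some $G_v$.

A \emph{step} $(x,x')$ is either an edge between ordinary vertices, or a path $x,c,x'$ through a cone point $c$. In the second case we say that the step is \emph{at} $c$. A step is a \emph{turn} if $x$ and $x'$ lie in different pieces. The \emph{gluing elements} of $\phi$ are the mapping classes $F(x)^{-1}F(x')$, where $(x,x')$ is a turn. A geodesic between ordinary vertices is a concatenation of steps, no two at the same cone point, and the pieces it visits lie in order along a geodesic of $T$.

\begin{lemma}\label{lem:qi}
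A compatible homomorphism is geometrically finite if and only if there is $\lambda$ such that $d_X(x,y)\leq\lambda d_\Sigma(x,y)+\lambda$ for all ordinary vertices $x,y$. In that case there are no accidental elements.
\end{lemma}

\begin{proof}
Each $\Gamma_c$ has bounded orbits in $\CC(\Sigma)$, so $x\mapsto\mu_x$ is coarsely Lipschitz. The inequality therefore says that this map is a quasi-isometric embedding, which holds if $\phi$ is geometrically finite. Conversely, assume the inequality. An element that is hyperbolic on $T$ is loxodromic on $X$, so its image is pseudo-Anosov. Every other element lies in a vertex stabilizer of $T$, where $\phi$ is injective. Thus $\phi$ is injective and its image is RGF.
\end{proof}

A constant or finite set is \emph{uniform} if it depends only on $\Sigma$, $\mu$, and the list of pairs $(G_v,\HH_v)$ with their generating sets. The number of edges of $\GG$ is uniformly bounded, by $\sum_v|\HH_v|$. Theorem \ref{thm1} is a special case of the following.

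\begin{theorem}\label{thm:main}
Let $\GG$ be a tame graph of RGF groups. There are a uniform finite set $\Omega\subset\MCG(\Sigma)$ and a uniform constant $R$ such that, for every compatible $\phi$ with no gluing element in $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is geometrically finite.
\item There is no accidental element.
\item There is no accidental element with translation length at most $R$ on $T$.
\end{enumerate}
\end{theorem}

A \emph{corner} is a triple $(b,c,b')$ of junctions such that $b,c$ are distinct points of one piece and $c,b'$ are distinct points of a different piece. Here is the precise form of Theorem \ref{thm2}.

\begin{theorem}\label{thm:criterion}
Let $\GG$ be any graph of RGF groups and let $\phi$ be compatible. Let $c\mapsto A_c$ be an equivariant assignment of nonempty multicurves to the junctions. Suppose each corner $(b,c,b')$ has a nonempty set $\WW(b,c,b')$ of pairwise disjoint proper subsurfaces such that:
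\begin{enumerate}[label=(\roman*)]
\item each $Y\in\WW(b,c,b')$ is cut by $A_b$ and by $A_{b'}$ but not by $A_c$, and $d_Y(A_b,A_{b'})\geq M+18$;
\item if $(a,b,c)$ and $(b,c,d)$ are corners, then every curve cuts a member of $\WW(a,b,c)\cup\WW(b,c,d)$.
\end{enumerate}
Then $\phi$ is geometrically finite.
\end{theorem}

\section{Projections and the local to global property}\label{sec:proj}

In Sections \ref{sec:active} and \ref{sec:filling}, $\GG$ is tame, $\phi$ is compatible, and geodesics in $X$ have ordinary endpoints.

\subsection{Active subsurfaces}\label{sec:active}

\begin{lemma}\label{lem:active}
There is a uniform $K\geq B$ such that every step $(x,x')$ satisfies $d_\Sigma(x,x')\leq K$. Moreover, if $d_Y(x,x')>K$, then the step is at a cone point $c$, and some infinite order element of $\Gamma_c$ preserves $Y$.
\end{lemma}

\begin{proof}
If the step is an edge, then $F(x)^{-1}F(x')$ is one of finitely many generators or their inverses, and all projections are uniformly bounded. So suppose the step is at $c$. Let $H_x<\Gamma_c$ be the subgroup preserving the piece of $x$. Then $\phi(H_x)=F(x)HF(x)^{-1}$ for some $v$ and some $H\in\HH_v$. Define $H_{x'}$ similarly.

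For each such $H$, fix in advance an infinite order element of $H$ and a curve $\alpha_H$ in its canonical reduction system. Then $F(x)\alpha_H$ is disjoint from any multicurve preserved by $\phi(\Gamma_c)$, and the same is true for the corresponding curve at $x'$. Hence $d_\Sigma(x,x')\leq2+2\max_Hd_\Sigma(\mu,\alpha_H)$.

Now suppose no infinite order element of $\Gamma_c$ preserves $Y$, so that $Y$ has finite stabilizer in $Q=\phi(\Gamma_c)$. Choose commuting infinite order elements $u\in\phi(H_x)$ and $u'\in\phi(H_{x'})$. They exist by tameness of $\GG$ if the step is a turn, and otherwise we take $u=u'$. Let $K_0$ be a tameness constant for all members of all the $\HH_v$. Lemma \ref{lem:commute}, with $\nu=\mu_x$ and $\nu'=\mu_{x'}$, gives $d_Y(x,x')\leq3K_0+2B$.
\end{proof}

We say $Y$ is \emph{active} at a step $(x,x')$ if $d_Y(x,x')>K$. Active subsurfaces are proper.

\begin{lemma}\label{lem:lip}
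There is a uniform $C\geq B$ with the following property. If a geodesic from $x$ to $y$ has at most $m$ turns, and a proper subsurface $Y$ is active at none of its steps, then $d_Y(x,y)\leq C(m+1)$.
\end{lemma}

\begin{proof}
The turns divide the geodesic into at most $m+1$ geodesics in pieces. Since the $G_v$ are RGF, Lemma \ref{lem:qg} with $U=\Sigma$ bounds the contribution of each by a uniform $C_0$. Each turn contributes at most $K$.
\end{proof}

\begin{lemma}\label{lem:once}
Suppose there is no accidental element with translation length at most $4m+4$. Then a subsurface is active at no more than one step of a geodesic with at most $m$ turns.
\end{lemma}

\begin{proof}
Suppose $Y$ is active at two steps. They are at distinct cone points $c,c'$, and Lemma \ref{lem:active} gives infinite order elements $u\in\Gamma_c$ and $u'\in\Gamma_{c'}$ preserving $Y$.

The element $u$ fixes no cone point other than $c$. If $u$ preserves a piece, then that piece contains $c$, since otherwise $u$ would fix the junction through which paths from $c$ enter it. The same holds for $u'$ and $c'$. So $u$ and $u'$ fix no common joining vertex of $T$, and by Lemma \ref{lem:nocommon} they preserve no common piece. Their fixed subtrees in $T$ are therefore disjoint.

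Each of these subtrees comes within distance $1$ of a piece visited by the geodesic, so they are at most $2m+2$ apart. Thus $uu'$ is hyperbolic on $T$, with translation length at most $4m+4$. It preserves $Y$, so it is accidental, a contradiction.
\end{proof}

\subsection{Filling}\label{sec:filling}

The next lemma finds a long interval on which the subsurface filled by a sequence of curves has stabilized.

\begin{lemma}\label{lem:stable}
For each function $\psi\colon\mathbb N\to\mathbb N$ with $\psi(\ell)\geq\ell$ there is a number $n_\psi$ with the following property. If curves $z_1,\dots,z_{n_\psi}$ do not fill, then there are $\ell\geq1$, an interval $J$ of $\psi(\ell)$ indices, and a curve $\delta$ such that:
\begin{enumerate}
\item $\delta$ is disjoint from $z_i$ for all $i\in J$;
\item if $\delta$ cuts $Y$, and $I\subset J$ is an interval of $\ell$ indices, then $z_i$ cuts $Y$ for some $i\in I$.
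\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $I$, let $I^\perp$ be the set of curves disjoint from all $z_i$, $i\in I$. This set is determined by the possibly disconnected subsurface that these $z_i$ fill. So a chain of intervals along which $I^\perp$ strictly increases has at most $r$ terms, for some $r=r(\Sigma)$.

Put $\ell_0=1$, $\ell_{k+1}=\psi(\ell_k)$ and $n_\psi=\ell_r$, and let $J_r$ be the set of all indices. Given $J_k$ with $k\geq1$, choose if possible a subinterval $J_{k-1}$ of $\ell_{k-1}$ indices with $J_{k-1}^\perp\supsetneq J_k^\perp$. This process cannot reach $J_0$, so it stops at some $k\geq1$. Put $J=J_k$ and $\ell=\ell_{k-1}$. Then $I^\perp=J^\perp$ for every subinterval $I\subset J$ of $\ell$ indices.

Realize the $z_i$, $i\in J$, as hyperbolic geodesics. As they do not fill, a regular neighborhood of their union has an essential boundary component $\delta$. This curve satisfies (a), and it is disjoint from every curve in $J^\perp$. If no $z_i$ with $i\in I$ cuts $Y$, then the components of $\partial Y$ and all curves in $Y$ belong to $I^\perp=J^\perp$. So $\delta$ crosses none of them, and does not cut $Y$. This proves (b).
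\end{proof}

\begin{proposition}\label{prop:fill}
There is a uniform $N$ with the following property. Suppose there is no accidental element with translation length at most $4N+8$. Let $(x_1,x_1'),\dots,(x_N,x_N')$ be consecutive turns of a geodesic, let $Z_i$ be active at $(x_i,x_i')$, and let $z_i$ be a component of $\partial Z_i$. Then $z_1,\dots,z_N$ fill $\Sigma$.
\end{proposition}

\begin{proof}
Let $\mathcal F(\ell)$ be the set of curves $\gamma$ such that
\[ d_Y(\gamma,\mu)\leq C(\ell+1)+K+B+2 \]
for every $Y$ cut by $\gamma$. It is finite by Proposition \ref{prop:mark}(c). Put $e=\sum_v|\HH_v|$ and $\psi(\ell)=2\ell+e|\mathcal F(\ell)|$, and let $N=n_\psi$. This number is uniform.

Suppose the $z_i$ do not fill, and take $\ell$, $J$ and $\delta$ from Lemma \ref{lem:stable}. Call $j$ \emph{central} if both
\[ I^-=\{j-\ell+1,\dots,j\}\quad\text{and}\quad I^+=\{j+1,\dots,j+\ell\} \]
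lie in $J$. There are $e|\mathcal F(\ell)|+1$ central indices. We claim that
\begin{equation}\label{eq:central}
F(x_j')^{-1}\delta\in\mathcal F(\ell)\quad\text{for every central } j.
\end{equation}

Let $Y$ be a proper subsurface cut by $\delta$. Consider the subpath from $x_{j-\ell+1}$ to $x_j'$ and the subpath from $x_j'$ to $x_{j+\ell}'$. They contain the turns indexed by $I^-$ and by $I^+$, respectively, and $2\ell\leq N$. By Lemma \ref{lem:once}, one of the two has no step at which $Y$ is active. By Lemma \ref{lem:stable}(b), this subpath contains a turn $(x_i,x_i')$ such that $z_i$ cuts $Y$. Proposition \ref{prop:mark}(b), applied to $Z_i$, gives
\[ d_Y(z_i,x_i)\leq d_Y(x_i,x_i')+B\leq K+B. \]
Also $d_Y(\delta,z_i)\leq2$, and $d_Y(x_i,x_j')\leq C(\ell+1)$ by Lemma \ref{lem:lip}. Adding these gives $d_Y(\delta,x_j')\leq C(\ell+1)+K+B+2$. For $Y=\Sigma$, Proposition \ref{prop:mark}(b) and Lemma \ref{lem:active} give $d_\Sigma(\delta,x_j')\leq1+d_\Sigma(z_j,x_j')\leq1+K+B$. This proves \eqref{eq:central}.

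Let $c_j$ be the junction of the $j$th turn, and let $\epsilon_j$ be the edge of $T$ from $c_j$ to the piece of $x_j'$. By \eqref{eq:central} and the pigeonhole principle, there are central indices $j<k$ such that $F(x_j')^{-1}\delta=F(x_k')^{-1}\delta$, and such that $\epsilon_j$ and $\epsilon_k$ project to the same edge of $\GG$. There is then $g\in\Gamma$ with $gx_j'=x_k'$, and $\phi(g)=F(x_k')F(x_j')^{-1}$ fixes $\delta$.

An ordinary vertex of $\widehat G_v$ is adjacent to exactly one cone point for each member of $\HH_v$. Hence $gc_j=c_k$, and $g\epsilon_j=\epsilon_k$. These are distinct edges pointing the same way along a geodesic of $T$. So $g$ is hyperbolic with translation length $2(k-j)\leq2N$. Thus $g$ is accidental, a contradiction.
\end{proof}

Because $N$ does not depend on the size of the projections at the turns, we are free to make those projections much larger than the errors that accumulate over $N$ turns. Set
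\[ R=4N+8,\qquad E=C(N+1)+B,\qquad D=6E+2B+K+M+4. \]

\begin{lemma}\label{lem:persist}
Suppose there is no accidental element with translation length at most $R$. Consider a geodesic with turns $(x_1,x_1'),\dots,(x_n,x_n')$, and subsurfaces $Z_i$ with $d_{Z_i}(x_i,x_i')>D$. If $x$ is an ordinary vertex of the geodesic at or before $x_i$, and $y$ is one at or after $x_i'$, then
\[ d_{Z_i}(x,x_i)\leq E\quad\text{and}\quad d_{Z_i}(x_i',y)\leq E. \]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the second inequality. We use downward induction on $i$. Each $Z_i$ is active at the $i$th turn. So by Lemma \ref{lem:once}, it is active at no other step of any subpath that contains this turn and has at most $N+1$ turns. If there are at most $N$ turns between $x_i'$ and $y$, Lemma \ref{lem:lip} now gives $d_{Z_i}(x_i',y)\leq C(N+1)$.

Otherwise, by Proposition \ref{prop:fill}, $\partial Z_i$ crosses $\partial Z_j$ for some $j$ with $i<j\leq i+N$, and the $j$th turn comes before $y$. In particular $\partial Z_i$ cuts $Z_j$. The subsurface $Z_j$ is active at no step between $x_i$ and $x_j$. Thus $d_{Z_j}(\partial Z_i,x_i)\leq K+B$ by Proposition \ref{prop:mark}(b), and $d_{Z_j}(x_i,x_j)\leq C(N+1)$ by Lemma \ref{lem:lip}. It follows that
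\[ d_{Z_j}(\partial Z_i,x_j')>D-K-E>E+B. \]
By induction $d_{Z_j}(x_j',y)\leq E$. If $d_{Z_i}(x_j',y)$ were larger than $B$, Proposition \ref{prop:mark}(b) would give $d_{Z_j}(\partial Z_i,x_j')\leq E+B$, which is false. Therefore
\[ d_{Z_i}(x_i',y)\leq d_{Z_i}(x_i',x_j')+d_{Z_i}(x_j',y)\leq C(N+1)+B=E. \qedhere \]
\end{proof}

\subsection{Admissible sequences}

Both combination theorems will follow from one estimate in $\CC(\Sigma)$.

\begin{definition}
Curves $p_0,\dots,p_{n+1}$ and $z_1,\dots,z_n$ form an \emph{$(m,\kappa)$-admissible sequence} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $d_\Sigma(p_i,z_i)\leq\kappa$ for $1\leq i\leq n$.
\item For $0\leq i<j\leq n$, every geodesic from $p_i$ to $p_{n+1}$ has a vertex disjoint from $z_j$.
\item For every curve $\delta$ and every interval $I\subset\{1,\dots,n\}$ of $m$ indices, $\delta$ cuts a subsurface $Z$ with this property: if $i<\min I$, $k>\max I$, and both $z_i$ and $z_k$ cut $Z$, then $d_Z(z_i,z_k)>4$.
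\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adm}
There is $\Lambda=\Lambda(m,\kappa,\Sigma)$ such that every $(m,\kappa)$-admissible sequence satisfies
\[ n+\sum_{i=0}^nd_\Sigma(p_i,p_{i+1})\leq\Lambda\bigl(d_\Sigma(p_0,p_{n+1})+1\bigr). \]
\end{lemma}

\begin{proof}
Let $n_0=n_\psi$ for $\psi(\ell)=2\ell$, and let $n_1=(m+1)n_0$. We claim that no curve is disjoint from $z_i$ for $n_1$ different indices $i$. Otherwise there is a subsequence of $n_0$ of the $z_i$ that does not fill, and whose indices differ pairwise by more than $m$. Apply Lemma \ref{lem:stable} to this subsequence, obtaining $J$ and $\delta$. Between the two halves of $J$ lies an interval $I$ of $m$ indices of the original sequence. Take $Z$ from (A3) for $\delta$ and $I$. By Lemma \ref{lem:stable}(b), $Z$ is cut by some $z_i$ from the first half and some $z_k$ from the second. Both are disjoint from $\delta$, so $d_Z(z_i,z_k)\leq4$. This contradicts (A3) and proves the claim.

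Put $d=d_\Sigma(p_0,p_{n+1})$. By (A2), every $z_j$ is disjoint from one of the $d+1$ vertices of a geodesic from $p_0$ to $p_{n+1}$. So $n\leq n_1(d+1)$. By (A1) and (A2), for $0\leq i<n$ we have
\[ d_\Sigma(p_i,p_{n+1})\geq d_\Sigma(p_i,p_{i+1})+d_\Sigma(p_{i+1},p_{n+1})-2(\kappa+1). \]
Summing gives $\sum_{i=0}^nd_\Sigma(p_i,p_{i+1})\leq d+2(\kappa+1)n$. The lemma follows from this and the bound on $n$.
\end{proof}

\section{Combination theorems}\label{sec:comb}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$, $E$ and $D$ be as in Section \ref{sec:filling}, and put
\[ \Omega=\{\theta\in\MCG(\Sigma): d_Y(\mu,\theta\mu)\leq D\text{ for all }Y\}. \]
This set is uniform, and it is finite by Proposition \ref{prop:mark}(c). Lemma \ref{lem:qi} shows that (a) implies (b), and (b) clearly implies (c).

Assume (c). Take a geodesic from $x$ to $y$ with turns $(x_1,x_1'),\dots,(x_n,x_n')$, and write $x_0'=x$ and $x_{n+1}=y$. No gluing element lies in $\Omega$, so there are subsurfaces $Z_i$ with $d_{Z_i}(x_i,x_i')>D$. They are proper by Lemma \ref{lem:active}. Let $z_i$ be a component of $\partial Z_i$. Let $p_i$ be a base curve of $\mu_{x_i'}$ for $0\leq i\leq n$, and let $p_{n+1}$ be a base curve of $\mu_y$. We check that this sequence is $(N,K+B)$-admissible.

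Condition (A1) follows from Proposition \ref{prop:mark}(b) with $Y=\Sigma$. For (A2), let $i<j$. If $p_i$ or $p_{n+1}$ does not cut $Z_j$, then it is itself disjoint from $z_j$. If both cut $Z_j$, Lemma \ref{lem:persist} gives $d_{Z_j}(p_i,p_{n+1})>D-2E-2B>M$, and Proposition \ref{prop:curves}(c) applies.

For (A3), let $\delta$ be a curve and $I$ an interval of $N$ indices. By Proposition \ref{prop:fill}, $\delta$ cuts $Z_j$ for some $j\in I$. Suppose $i<j$ and $z_i$ cuts $Z_j$. By Lemma \ref{lem:persist}, both $d_{Z_j}(x_i,x_j)$ and $d_{Z_j}(x_i',x_j)$ are at most $E$. Proposition \ref{prop:mark}(b) then gives $d_{Z_j}(z_i,x_i)\leq2E+B$, so $d_{Z_j}(z_i,x_j)\leq3E+B$. Similarly $d_{Z_j}(z_k,x_j')\leq3E+B$ if $k>j$ and $z_k$ cuts $Z_j$. Hence $d_{Z_j}(z_i,z_k)>D-6E-2B>4$.

Finally, $x_i'$ and $x_{i+1}$ lie in one piece, and $d_\Sigma(x_i',x_{i+1})\leq d_\Sigma(p_i,p_{i+1})+K+2B$. Since the vertex groups are RGF, there is a uniform $\lambda$ with
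\[ d_X(x,y)=2n+\sum_{i=0}^nd_X(x_i',x_{i+1})\leq\lambda\Bigl(1+n+\sum_{i=0}^nd_\Sigma(p_i,p_{i+1})\Bigr). \]
By Lemma \ref{lem:adm}, the right side is bounded by a linear function of $d_\Sigma(x,y)$. Lemma \ref{lem:qi} now gives (a).
\end{proof}

The first part of the next proof follows \cite[Lemma 4.8]{U}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If there is no junction, then $X$ is a single piece and the conclusion is immediate from Lemma \ref{lem:qi}. Otherwise the junctions are coarsely dense in $X$. By equivariance, $A_c$ is boundedly close in $\CC(\Sigma)$ to $\mu_x$ whenever $x$ is adjacent to $c$. So it suffices to bound the distance in $X$ between two junctions linearly in terms of the distance between their multicurves.

Take a geodesic between distinct junctions $c_0$ and $c_{n+1}$, and let $c_1,\dots,c_n$ be the junctions at which it changes pieces. Write $A_i=A_{c_i}$, $\WW_i=\WW(c_{i-1},c_i,c_{i+1})$ and $L=M+18$. We claim that
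\begin{equation}\label{eq:chain}
\text{if } Y\in\WW_i \text{ and } k>i, \text{ then } A_k \text{ cuts } Y \text{ and } d_Y(A_{i+1},A_k)\leq6.
\end{equation}
We induct on $k-i$. The case $k=i+1$ is clear, so let $k\geq i+2$. A component of $\partial Y$ cuts no member of $\WW_i$, so by (ii) it cuts some $Z\in\WW_{i+1}$. Since $A_{i+1}$ cuts $Y$ but not $Z$, the subsurface $Y$ is not contained in $Z$. Thus $Y$ and $Z$ overlap. By induction $d_Z(A_{i+2},A_k)\leq6$, and $d_Z(A_i,\partial Y)\leq2$ because $A_i$ is disjoint from $\partial Y$. So $d_Z(\partial Y,A_k)\geq L-8\geq10$. It follows that $A_k$ crosses $\partial Y$, and $d_Y(A_k,\partial Z)\leq4$ by Proposition \ref{prop:curves}(b). As $d_Y(\partial Z,A_{i+1})\leq2$, this proves \eqref{eq:chain}.

The symmetric statement holds for $k<i$. Hence $d_Y(A_i,A_k)\geq L-12$ whenever $i<j<k$ and $Y\in\WW_j$. If curves $\alpha$ and $\beta$ both cut this $Y$, and are disjoint from $A_i$ and $A_k$ respectively, then
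\begin{equation}\label{eq:far}
d_Y(\alpha,\beta)\geq L-16=M+2>4.
\end{equation}

Choose $p_i\in A_i$, and let $z_i$ be a boundary curve of a member of $\WW_i$. This sequence is $(2,1)$-admissible. Indeed, (A1) holds because $z_i$ is disjoint from $A_i$. Condition (A2) follows from \eqref{eq:far} and Proposition \ref{prop:curves}(c), and (A3) follows from (ii) and \eqref{eq:far}.

Now $d_X(c_0,c_{n+1})=\sum_id_X(c_i,c_{i+1})$. Since $c_i$ and $c_{i+1}$ lie in one piece, each term is bounded by a fixed linear function of $d_\Sigma(p_i,p_{i+1})$. Lemmas \ref{lem:adm} and \ref{lem:qi} complete the proof.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.16]{U}}]\label{cor:udall}
If a compatible homomorphism of a normalized PGF graph of groups has the $(M+18)$-local large projections property, in the sense of \cite[Definitions 3.7 and 3.15]{U}, then it is geometrically finite.
\end{corollary}

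\begin{proof}
Collapsing each edge between a base twist vertex and an extension vertex gives a graph of PGF groups. Let $A_c$ be the sparse multicurve associated to the image of the base twist group at $c$. This assignment is equivariant, since a base group is normal in its extension. Let $\WW(b,c,b')$ be the set of components of $\Sigma\setminus A_c$. Condition (i) is the local large projections property. By sparseness, a curve that cuts no component of $\Sigma\setminus A_c$ belongs to $A_c$. By Lemma \ref{lem:nocommon}, the multicurves of two junctions in one piece have no common curve. This gives (ii).
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Amalgams}

Let $G_1,G_2$ be PGF groups with a common peripheral subgroup $H$, and let $A$ be the multicurve associated to $H$. If $h$ normalizes $H$, then $hA=A$, and the natural map
\[ \phi_h\colon G_1*_HhG_2h^{-1}\to\MCG(\Sigma) \]
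is a compatible homomorphism. Its gluing elements are the elements of $hH$ and their inverses, so Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
For all $h$ outside finitely many cosets of $H$ in its normalizer, $\phi_h$ is geometrically finite if and only if it has no accidental element.
\end{corollary}

To apply Theorem \ref{thm:criterion}, we assign to the junctions the translates of $A$. Up to translation and reversal, the multicurves of a corner are $(g_1A,A,hg_2A)$ with $g_i\in G_i\setminus H$.

\begin{lemma}\label{lem:corner}
There is $C_1$, independent of $h$, with the following property. For all $g_i\in G_i\setminus H$ there are $t_1,t_2\in H$ such that every subsurface $Y$ not cut by $A$ is cut by $g_1A$ and by $hg_2A$, and satisfies
\[ d_Y(g_1A,hg_2A)\geq d_Y(t_1\mu,ht_2\mu)-2C_1. \]
\end{lemma}

\begin{proof}
Such a $Y$ is preserved by the multitwists in $H$. By Lemma \ref{lem:nocommon}, it is preserved by no infinite order element of $G_i$ fixing another cone point. In particular $g_iA$ cuts $Y$. Take a geodesic in $\widehat G_i$ from the cone point of $H$ to that of $g_iH$, with first and last ordinary vertices $t_i\in H$ and $g_it_i'\in g_iH$. Apply Lemmas \ref{lem:active} and \ref{lem:lip} to the graph with the single vertex group $G_i$. They show that $Y$ is active at no step between these vertices, and that $d_Y(t_i\mu,g_it_i'\mu)\leq C$. Hence
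\[ d_Y(t_i\mu,g_iA)\leq C_1:=C+\sup_Zd_Z(\mu,A). \]
Use this for $Y$ when $i=1$, and for $h^{-1}Y$ when $i=2$.
\end{proof}

\begin{corollary}\label{cor:five}
Suppose that for $i=1,2$ and all $g\in G_i\setminus H$, every curve of $A$ is at distance at least $5$ from every curve of $gA$. Then $\phi_h$ is geometrically finite for all $h$ outside finitely many cosets of $H$ in its normalizer.
\end{corollary}

\begin{proof}
Let $r>M+18+2C_1$. By Proposition \ref{prop:mark}(c), after excluding finitely many cosets we may assume that for all $t_1,t_2\in H$ there is $Y$ with $d_Y(t_1\mu,ht_2\mu)>r$. Since $t_1$ and $ht_2$ preserve $A$, and $r>2\sup_Zd_Z(\mu,A)$, the multicurve $A$ does not cut $Y$. By Lemma \ref{lem:corner}, each corner has a one element set $\WW$ satisfying (i). The subsurfaces chosen at consecutive corners have boundaries at distance at least $3$, so (ii) holds.
\end{proof}

\subsection{Doubles}

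Now let $G_1=G_2=G$. We write $\tau_a$ for the Dehn twist about $a$, and $\tau_A=\prod_{a\in A}\tau_a$.

\begin{corollary}\label{cor:doubles}\leavevmode
\begin{enumerate}
\item Suppose $h$ centralizes $H$, is supported on a nonempty union $Y$ of disjoint nonannular subsurfaces, and is pseudo-Anosov on each of them. If for every $g\in G\setminus H$ each curve cuts a component of $Y$ or of $gY$, then $\phi_{h^n}$ is geometrically finite for all large $|n|$. Otherwise $\phi_{h^n}$ has an accidental element for every $n$.
\item Suppose $H=\langle\tau_A\rangle$ and $|A|\geq2$, and let $h=\prod_{a\in A}\tau_a^{n_a}$. If $A\setminus\{a\}$ and $g(A\setminus\{a'\})$ together fill for all $a,a'\in A$ and $g\in G\setminus H$, then $\phi_h$ is geometrically finite whenever $\min_{a\neq a'}|n_a-n_{a'}|$ is large enough. Otherwise $\phi_h$ has an accidental element for every choice of the $n_a$.
\end{enumerate}
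\end{corollary}

\begin{proof}
(a) The group $H$ preserves $Y$. Since $h$ preserves $A$, no component $Y_0$ of $Y$ is cut by $A$. Multitwists on $A$ act trivially on $\CC(Y_0)$, so $\pi_{Y_0}(H\mu)$ is bounded, while $h$ acts loxodromically on $\CC(Y_0)$. By Lemma \ref{lem:corner}, for large $|n|$ the components of $Y$ and their translates satisfy (i). The filling assumption is (ii).

If instead a curve cuts no component of $Y$ or $gY$, then it is fixed by $h$ and by $ghg^{-1}$. So it is fixed by $(h^ngh^{-n})g^{-1}$. This is a cyclically reduced word of length two in the amalgam, and hence is accidental.

(b) Given a corner, take $t_1,t_2$ from Lemma \ref{lem:corner} and write $t_1^{-1}t_2=\tau_A^m$. In the annulus about $a\in A$, the distance between $t_1\mu$ and $ht_2\mu$ is $|n_a+m|$, up to an additive error depending only on $\mu$ and $A$ \cite[Section 2.4]{MM00}. If the $n_a$ are far apart, this exceeds $M+18+2C_1$ for all but at most one $a$. So (i) holds for the annuli about the curves of $A\setminus\{a\}$, for some $a$ depending on the corner. The filling assumption gives (ii).

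If instead a curve is disjoint from $A\setminus\{a\}$ and from $g(A\setminus\{a'\})$, put $h_a=h\tau_A^{-n_a}$ and $h_{a'}=h\tau_A^{-n_{a'}}$. These are multitwists on $A\setminus\{a\}$ and $A\setminus\{a'\}$. So the curve is fixed by
\[ h_a\cdot gh_{a'}^{-1}g^{-1}=\bigl(h\,\tau_A^{-n_a}g\tau_A^{n_{a'}}\,h^{-1}\bigr)g^{-1}, \]
which is again a cyclically reduced word of length two.
\end{proof}

We end with two groups that have the same peripheral subgroup but behave in opposite ways. Let $\Sigma$ be closed of genus $7$. Let $A$ be a pants decomposition whose dual graph is the Frucht graph, a simple cubic graph on $12$ vertices with no nontrivial automorphism \cite{Fru}. A mapping class preserving $A$ then preserves each curve of $A$ and each pair of pants, so it is a multitwist. Hence the normalizer of $H=\langle\tau_A\rangle$ is the group $\mathbb Z^{18}$ of multitwists on $A$.

\begin{example}[No gluing works]\label{ex:bad}
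Fix $a\in A$, and let $\gamma$ be a curve that crosses $a$ and no other curve of $A$. Choose a multicurve with one curve in each component of $\Sigma\setminus\gamma$, and apply a high power of a map that fixes $\gamma$ and is pseudo-Anosov on each of these components. The result is a multicurve $A'$, disjoint from $\gamma$, such that each curve of $A$ meets some curve of $A'$ at least three times. As $A$ is a pants decomposition, $A\cup A'$ fills.

By Thurston's construction \cite{Thu}, $G=\langle\tau_A,\tau_{A'}\rangle$ acts affinely on a flat structure on $\Sigma$. The generators have derivatives
\[ \begin{pmatrix}1&s\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-s&1\end{pmatrix}, \]
where $s>2$ is the operator norm of the matrix of intersection numbers. So $G$ is free on these generators, and its maximal parabolic subgroups are the conjugates of the two cyclic factors. Tang proved that finitely generated groups of affine maps are PGF relative to their maximal parabolic subgroups (\cite{Tang}; see \cite[Proposition 3.5]{U}). Thus $G$ is PGF, with $H$ as a peripheral subgroup.

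The element $g=\tau_{A'}$ fixes $\gamma$, so $\gamma$ is disjoint from both $A\setminus\{a\}$ and $g(A\setminus\{a\})$. By Corollary \ref{cor:doubles}(b), $\phi_h$ has an accidental element for \emph{every} $h$ normalizing $H$.
\end{example}

\begin{example}[Almost every gluing works]
Let $\beta$ be a curve at a large distance $d$ from $A$. By \cite[Theorem 1.1]{Loa}, $G=\langle\tau_A,\tau_\beta\rangle$ is a free product and is PGF relative to its two factors. By \cite[Lemma 4.2]{Loa}, a nontrivial multitwist moves each curve by at least twice its distance from the twisting multicurve, minus a constant depending only on $\Sigma$. A reduced word in $G$ therefore determines an alternating sequence of translates of $A$ and $\beta$ in which consecutive terms are about $d$ apart and the Gromov products are bounded independently of $d$. For large $d$, the local to global principle in the hyperbolic graph $\CC(\Sigma)$ (see \cite[Lemma 2.1]{ABDHMW}) shows that $A$ and $gA$ are at distance at least $5$ for all $g\in G\setminus H$.

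By Corollary \ref{cor:five}, the double $G*_HhGh^{-1}$ embeds as a PGF group for all but finitely many classes $hH\in\mathbb Z^{18}/H$, although every component of $\Sigma\setminus A$ is a pair of pants.
\end{example}

\end{document}
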